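\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rI}{{\rm I}}
\newcommand{\pML}{\psi_{\rm ML}}
\newcommand{\pCL}{\psi_{\rm CL}}
\newcommand{\pHT}{\psi_{\rm HT}}

\title{On site occupancy models with partially modelled heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An occupancy model that ignores all heterogeneity in detection underestimates the presence probability. In practice some detection covariates are fitted and others are missing, and simulations have suggested that the bias remains downward. We show that the truth of this claim depends on the number of fitted covariates. For abundance data with one fitted covariate, the maximum likelihood, conditional likelihood and Horvitz--Thompson estimators all underestimate, whatever the distributions of that covariate and of an independent omitted effect. The same holds for any number of normal covariates. With two or more general covariates the claim is false: all three estimators can overestimate, and their limits can be placed near any point of the unit interval. For presence--absence data the claim already fails with one covariate. We also show that, when heterogeneity in the presence probability is ignored, the direction of the relationship between presence and detection does not determine the sign of the maximum likelihood bias.
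\end{abstract}

\noindent{\bf Key words}: Asymptotic bias; Conditional likelihood; Horvitz--Thompson estimator; Omitted covariates; Zero-inflated regression.

\section{Introduction}

Site occupancy models (MacKenzie et al., 2002) estimate the probability that a species is present at a site when it may go undetected. Detection usually differs among sites, because abundance, habitat and effort differ (Royle and Nichols, 2003; Royle, 2006). The usual remedy is to regress the detection component on site covariates. Recorded covariates seldom explain all of the variation, so it is important to know what the unexplained part does to the estimated presence probability. If it always lowers the estimate, then the estimate can at least be reported as conservative.

In this study, we ask when that interpretation is valid. We consider three estimators: maximum likelihood, two-stage conditional likelihood, and a Horvitz--Thompson type estimator. For zero-inflated Poisson models we prove that all three are biased downward if one covariate is fitted, or if the fitted covariates are jointly normal. The omitted effect need not be small and no approximation is used. We then show that the result fails for two or more general covariates, and that it fails for zero-inflated binomial models with one covariate. Thus the largest number of covariates for which a downward bias is guaranteed under every design is one for abundance data and zero for presence--absence data.

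The closest earlier work is that of Hwang, Stoklosa and Chen (2022). Their Proposition~1 gives the downward bias, and an approximation to it, when the fitted detection intensity is constant. They further state that the downward bias persists when just some of the covariates are left out, and support this by simulation. Huynh and Hwang (2023) proved underestimation by the constant binomial model under an extended $N$-mixture model. In the capture--recapture literature, the downward bias of Horvitz--Thompson type estimators that ignore heterogeneity was studied by van der Heijden et al.\ (2003), B\"ohning and Sch\"on (2005) and Hwang and Huggins (2005). This conclusion is commonly applied to regression models with several covariates (e.g., B\"ohning and van der Heijden, 2009, Section~5.2; Cruyff and van der Heijden, 2014). Jensen's inequality justifies this when each covariate pattern has its own detection parameter. Otherwise the fitted intensity can fall below the true mean intensity at some sites, and we are not aware of an earlier proof or counterexample for that situation.

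Section~\ref{sec:pois} treats Poisson models and contains the main results, Propositions~\ref{p:down} and~\ref{p:up}. Section~\ref{sec:bin} treats binomial models. A numerical example is given in Section~\ref{sec:ex} and a discussion in Section~\ref{sec:dis}. All proofs are in the Appendix.

\section{Abundance data: Poisson regression models}
\label{sec:pois}

Let $(y_i,x_i)$, $i=1,\ldots,n$, be independent copies of $(y,x)$, where $y$ is the total count at a site and $x$ consists of an intercept and $d$ recorded covariates. We call the distribution of $x$ the \emph{design}. We assume that $E(xx')$ is non-singular and that $E\exp(c\|x\|)<\infty$ for all $c$, which allows both bounded and normal covariates. The true model is
\begin{equation}
y\mid x,U\ \sim\ (1-\psi)\rI(0)+\psi\,{\rm Poisson}(U\mu),\qquad \mu=\exp(\theta'x),
\label{true}
\end{equation}
where $\rI(0)$ is the point mass at zero and $0<\psi<1$. The unobserved factor $U$ is positive, non-degenerate, and independent of $x$ and the occupancy status, with $E(U)=1$ and $\tau=E(U^2)<\infty$.

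Model (\ref{true}) arises when covariates $z$ that are independent of $x$ are dropped from a log-linear intensity, since then $U\propto\exp(\gamma'z)$. It also covers correlated, jointly normal covariates, after replacing $z$ by its residual from regression on $x$.

\subsection{Estimators and their limits}
\label{sec:est}

The working model is zero-inflated Poisson with presence probability $\omega\in(0,1]$ and intensity $\lambda=\exp(\beta'x)$. Write $\pi(u)=1-e^{-u}$. The maximum likelihood estimator $\widehat\psi$ is obtained by maximizing the working likelihood over $(\omega,\beta)$. Alternatively, let $\widehat\beta_c$ maximize the zero-truncated Poisson likelihood of the sites with $y_i>0$. The conditional likelihood estimator $\widehat\psi_c$ maximizes the working likelihood over $\omega$ at $\beta=\widehat\beta_c$, and the Horvitz--Thompson type estimator is
\[
\tilde\psi=\frac1n\sum_{i=1}^n\frac{\rI(y_i>0)}{\pi\{\exp(\widehat\beta_c'x_i)\}}.
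\]
These are the three estimators considered by Hwang et al.\ (2022).

By Lemma~\ref{l:lim} (Appendix), $\widehat\psi_c$ and $\tilde\psi$ converge in probability to constants $\pCL$ and $\pHT$. The expected working log-likelihood need not have a unique maximizer. We write $\pML$ for the $\omega$-coordinate of a maximizer; these values form a compact set, and the distance from $\widehat\psi$ to this set tends to zero in probability. Every statement about $\pML$ below applies to all of its values.

\subsection{Effects of ignoring all detection heterogeneity}

Let $m(u)=u/\pi(u)$ be the mean of the zero-truncated Poisson distribution, and let $p(\mu)=E\{\pi(U\mu)\}$ be the probability of detection at an occupied site with mean intensity $\mu$. Define $\ell=\ell(\mu)$ and $\rho=\rho(\mu)$ by
\begin{equation}
m(\ell)=\mu/p(\mu),\qquad \rho=\mu/\ell=p(\mu)/\pi(\ell).
\label{local}
\end{equation}
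The working model with parameters $(\psi\rho,\ell)$ has the same mean and the same probability of a zero as the true model at that site.

\begin{proposition}
\label{p:const}
If $\mu$ is the same at all sites, then $\pML=\pCL=\pHT=\psi\rho(\mu)$. The functions $\ell$ and $\rho$ are continuous and strictly increasing, $\rho(\mu)\to1$ as $\mu\to\infty$, and
\[
1/\tau<\rho(\mu)<1 .
\]
Neither bound can be improved for given $\mu$ and $\tau$.
\end{proposition}

The inequality $\rho<1$ is the known downward bias. If $\sigma^2$ is the variance of the intensity $U\mu$, the lower bound equals $\mu^2/(\mu^2+\sigma^2)$. The part of the proposition that we need for regression models is the monotonicity of $\ell$ and $\rho$, which holds for every mixing distribution.

\subsection{Effects of omitting some detection covariates}

When $\mu$ varies, $\log\ell$ is generally not linear in $x$. The fitted regression then lies above $\log\ell$ at some sites and below it at others, so Proposition~\ref{p:const} cannot be applied site by site. Nevertheless, we have the following result.

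\begin{proposition}
\label{p:down}
Under model (\ref{true}), suppose that $d=1$, or that the $d$ covariates are jointly normal. Then
\[
\pML<\psi,\qquad \pCL<\psi,\qquad \pHT<\psi .
\]
The last two inequalities hold more generally whenever $E(x\mid\theta'x)$ is an affine function of $\theta'x$, and hence for all elliptical designs.
\end{proposition}

This covers both cases of simulation Scenario (b) in Hwang et al.\ (2022). For conditional likelihood, the proof shows that the fitted slope is attenuated, so that every fitted intensity lies between the true mean intensity and one fixed value. The score equations then force underestimation. For maximum likelihood, slopes that are not attenuated must also be considered, and these need separate arguments.

Our next result shows that the condition on the design cannot be dropped.

\begin{proposition}
\label{p:up}
Consider model (\ref{true}) with $d=2$ and any $\psi\in(0,1)$.
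\begin{itemize}
\item[(a)] For every distribution of $U$, there are a four-point design and a value of $\theta$ for which $\pML$, $\pCL$ and $\pHT$ all exceed $\psi$.
\item[(b)] For every $\omega^*\in(0,1)$ and $\varepsilon>0$, there are a two-valued $U$, a four-point design and a value of $\theta$ for which all three limits are within $\varepsilon$ of $\omega^*$.
\item[(c)] For every distribution of $U$, there are designs with two \emph{independent} three-valued covariates, and a value of $\theta$, for which $\pHT$ is arbitrarily large and $\pCL$ is arbitrarily close to one.
\end{itemize}
Parts (a) and (b) also hold for each $d>2$, with $d+2$ design points.
\end{proposition}

By part (a), no restriction on the size or shape of the omitted effect restores the downward bias. In parts (a) and (b) the second covariate has true coefficient zero. Removing it returns us to Proposition~\ref{p:down}, so fitting one superfluous covariate can reverse the sign of the bias.

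\subsection{Effects of heterogeneity in the presence probability}

Now let the presence probability in (\ref{true}) be a function $\psi(x)\in(0,1)$, with average $\bar\psi=E\{\psi(x)\}$, and keep the same working model. For a correctly specified detection component, Hwang et al.\ (2022) argued that $\widehat\psi_c$ overestimates $\bar\psi$ when presence and detection are positively related, and underestimates it when they are negatively related. They observed the same pattern for $\widehat\psi$ in simulations and left its theory open. Parts (b) and (c) below show that neither half of this rule holds in general for $\widehat\psi$.

\begin{proposition}
\label{p:pres}
Let $d=1$.
\begin{itemize}
\item[(a)] For every function $\psi(x)$ and every $U$ as in (\ref{true}), $\pHT<\bar\psi$.
\end{itemize}
Suppose instead that $U\equiv1$. There is a strictly increasing logistic function $\psi(x)$ such that:
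\begin{itemize}
\item[(b)] for some design and some strictly decreasing log-linear $\mu$, $\pML>\bar\psi$;
\item[(c)] for some design there are strictly increasing log-linear $\mu$ for which $\pML$ is arbitrarily close to zero.
\end{itemize}
\end{proposition}

\section{Presence--absence data: binomial regression models}
\label{sec:bin}

Suppose that $y$ is the number of detections in $T\ge2$ visits, and that
\begin{equation}
y\mid x,U\ \sim\ (1-\psi)\rI(0)+\psi\,{\rm Bin}\{T,\,U\mu/(1+U\mu)\},\qquad \mu=\exp(\theta'x).
\label{bin}
\end{equation}
Thus $\log U$ is a term omitted from a logistic detection model. We keep the earlier assumptions on $U$ and also take $\log U$ to be bounded. Put $\alpha=E(1/U)$, so that $\alpha>1$. The working model has detection odds $\lambda=\exp(\beta'x)$, and the three estimators are defined as in Section~\ref{sec:est}, with $\pi(\lambda)=1-(1+\lambda)^{-T}$ and the conditional likelihood of Huggins (1989). The bias is downward when $d=0$ (Hwang et al., 2022, Section~3). This does not extend to $d=1$.

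\begin{proposition}
\label{p:bin}
Consider model (\ref{bin}) with $d=1$, $\theta=(0,1)'$, and any $T\ge2$, $\psi\in(0,1)$ and distribution of $U$.
\begin{itemize}
\item[(a)] There is a sequence of three-point designs along which $\pHT\to\alpha\psi$ and $\pCL\to\min(1,\alpha\psi)$.
\item[(b)] There is a three-point design for which $\pML>\psi$.
\end{itemize}
\end{proposition}

The reason is that the omitted term shifts the apparent logit by different amounts at low and at high detection probabilities. In the Poisson model, by contrast, the mean count remains exactly log-linear.

\section{A numerical example}
\label{sec:ex}

The proofs of Propositions~\ref{p:up} and~\ref{p:bin} use extreme designs, but overestimation also occurs at moderate intensities. In model (\ref{true}), let $U$ be exponential, so that $p(\mu)=\mu/(1+\mu)$, and let $\mu=2^{x_1}$. We fit $x_1$ together with a superfluous covariate $x_2$, using the four points in Table~\ref{tab}.

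Put $\lambda=2^{x_1+x_2/10}$ and $r=\mu-p(\mu)m(\lambda)$, and give point $j$ probability proportional to $c_j/r_j$. The conditional score equations are $E(xr)=0$. They hold exactly, because $\sum c_j=\sum c_jx_{1j}=\sum c_jx_{2j}=0$. Hence $\lambda$ is the limiting fitted intensity, and $\pHT=\psi E\{p(\mu)/\pi(\lambda)\}\approx1.50\psi$. The excess comes from the first point, which is outlying in $x_2$. Without $x_2$, Proposition~\ref{p:down} gives $\pHT<\psi$.

\begin{table}[ht]
\centering
\caption{\it A design on which $\tilde\psi$ overestimates $\psi$ by about 50\%. Decimals are rounded.}
\label{tab}
\medskip
\begin{tabular}{rrrrrrrr}
\hline\hline
$x_1$ & $x_2$ & $\mu$ & $\lambda$ & $c$ & $r$ & Probability & $p(\mu)/\pi(\lambda)$\\
\hline
$-3$ & $-40$ & $1/8$ & $1/128$ & $1$ & $0.01345$ & $0.054$ & $14.278$\\
$0$ & $5$ & $1$ & $1.414$ & $46$ & $0.06576$ & $0.506$ & $0.661$\\
$3$ & $2$ & $8$ & $9.190$ & $-95$ & $-0.16936$ & $0.405$ & $0.889$\\
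$6$ & $0$ & $64$ & $64$ & $48$ & $0.98462$ & $0.035$ & $0.985$\\
\hline
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:dis}

We have obtained three findings on omitted detection covariates: (1) for abundance data, the bias is always downward with one fitted covariate or with normal covariates; (2) with two or more general covariates, neither its sign nor its size is controlled; and (3) for presence--absence data, one covariate is enough to reverse it. An estimate from a detection regression should therefore not be described as a lower bound without attention to the design. The ratio $\pHT/\psi=E\{p(\mu)/\pi(\lambda)\}$ is also the limit of $\widehat N/N$ for the population size estimators of Huggins (1989) and van der Heijden et al.\ (2003). Our conclusions about $\tilde\psi$ therefore apply to those estimators as well.

The results are asymptotic, and they do not say how often overestimation occurs in field data. For maximum likelihood with $d\ge2$, we have not settled the cases of non-normal elliptical designs or of independent covariates. We have also not studied working models with covariates in the occurrence component, although $\tilde\psi$ is unaffected by that component.

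\appendix
\section{Appendix: proofs}

\subsection{Preliminaries}

Write $s=\log\mu$, $\eta=\log\lambda$, $q=\psi p(\mu)$ and $Q=\omega\pi(\lambda)$. Let
\[
k(u)=u\pi'(u)/\pi(u)=u/(e^u-1),\qquad \phi(z)=z-1-\log z.
\]
The function $k$ decreases strictly from $1$ to $0$, and
\[
m(u)=u+k(u)=e^uk(u),\qquad um'(u)=m(u)\{1-k(u)\}.
\]
Also $1/2\le m'\le1$, because $m(u)-u/2=(u/2)\coth(u/2)$ is increasing and $k$ is decreasing. An omitted argument of $k$ is always $\lambda$.

The working likelihood factors into a Bernoulli part for $\rI(y>0)$ and a zero-truncated part. Up to a term free of the parameters, its negative expected logarithm given $x$ is $B(q,Q)+qD(\ell,\lambda)$, where
\[
B(q,Q)=q\log\frac qQ+(1-q)\log\frac{1-q}{1-Q},\qquad
D(\ell,\lambda)=\int_\ell^\lambda\{m(u)-m(\ell)\}\frac{du}{u}.
\]
We call $E(B+qD)$ the \emph{full criterion} and $E(qD)$ the \emph{conditional criterion}. From $\log z\ge1-1/z$ and the bounds on $m'$,
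\begin{equation}
B(q,Q)\ge q\phi(Q/q),\qquad \tfrac12\ell\phi(\lambda/\ell)\le D(\ell,\lambda)\le\ell\phi(\lambda/\ell).
\label{BD}
\end{equation}
Given $x$, the expected conditional score for $\eta$, the expected score for $\log\omega$ and the expected full score for $\eta$ are, respectively,
\begin{align}
g&=\psi\mu-qm(\lambda)=q\{m(\ell)-m(\lambda)\},\qquad h=\frac{q-Q}{1-Q},\label{gh}\\
G&=g+kh=\psi\mu-\omega\lambda-(1-\omega)\lambda h.\label{G}
\end{align}
The last equality follows on substituting $q=Q+(1-Q)h$. Note that $h$ is strictly decreasing in $\omega$.

\begin{lemma}
\label{l:lim}
The conditional criterion has a unique minimizer $\beta_c$, which is the unique solution of $E(xg)=0$. With $\lambda=\exp(\beta_c'x)$, we have $\tilde\psi\to\pHT=E\{q/\pi(\lambda)\}$ and $\widehat\psi_c\to\pCL$ in probability, where $\pCL$ is the unique minimizer of $E(B)$ over $\omega\in(0,1]$. The minimizers of the full criterion form a non-empty compact set, whose distance from the maximum likelihood estimator tends to zero in probability. Each of them satisfies $E(xG)=0$, and also $E(h)=0$ if $\omega<1$.
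\end{lemma}

\begin{proof}
We use Wald's consistency theorem (van der Vaart, 1998, Theorem~5.14) in the following form. Suppose a random function on a compact metric space is upper semicontinuous, is bounded above by a constant, and has finite expectation somewhere. Then maximizers of its sample average approach, in probability, the set of maximizers of its expectation.

The full and conditional log-probabilities are non-positive and continuous. By the moment assumptions, they and their $\beta$-derivatives are dominated by integrable functions on compact sets. Compactify the parameter space by adding $\omega=0$ and the limits $\|\beta\|\to\infty$, $\beta/\|\beta\|\to\xi$, and extend the log-probabilities by upper limits. In direction $\xi$ both equal $-\infty$ on the event $\{y=1,\xi'x>0\}\cup\{y=2,\xi'x<0\}$, which has positive probability. At $\omega=0$ the full log-probability equals $-\infty$ on $\{y>0\}$. So the added points cannot be maximizers, and the statements on existence, convergence and score equations follow.

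The minimizer $\beta_c$ is unique because $D$ is strictly convex in $\eta$. The uniform law of large numbers near $\beta_c$ gives the limit of $\tilde\psi$, since $1/\pi(\lambda)\le1+1/\lambda$. Together with concavity of the log-likelihood in $\omega$, which is strict in expectation, it also gives the limit of $\widehat\psi_c$.
\end{proof}

The same proof applies when $\psi$ depends on $x$, when $U\equiv1$, and to model (\ref{bin}).

\subsection{Proof of Proposition~\ref{p:const}}

If $\mu$ is constant, then $D$ vanishes only at $\lambda=\ell$, and $B$ then vanishes only at $\omega=\psi\rho$. This gives the three limits. Continuity of $\ell$ and $\rho$ follows from (\ref{local}). Since $p$ is strictly concave with $p(0)=0$, the ratio $\mu/p(\mu)$ is strictly increasing, and so is $\ell$. Jensen's inequality gives $p(\mu)<\pi(\mu)$, so $\ell>\mu$ and $\rho<1$. Also $\rho\ge p(\mu)\to1$ as $\mu\to\infty$.

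For the monotonicity of $\rho$ we use a standard sign-change argument (Karlin, 1968). Fix $r\in(0,1)$. Since $r\pi(\mu/r)=\mu/m(\mu/r)$ is strictly increasing in $r$,
\begin{equation}
p(\mu)-r\pi(\mu/r)\ \text{ has the sign of }\ \rho(\mu)-r.
\label{sign}
\end{equation}
Moreover,
\[
p(\mu)-r\pi(\mu/r)=\mu^2\int_0^\infty e^{-\mu u}\Gamma(u)\,du,\qquad \Gamma(u)=E\min(U,u)-\min(ru,1).
\]
The function $\Gamma$ is concave on $[0,1/r]$, with $\Gamma(0)=0$ and $\Gamma'(0+)=1-r>0$, and it is non-positive on $[1/r,\infty)$. Hence there is $u_0>0$ such that $\Gamma>0$ on $(0,u_0)$ and $\Gamma\le0$ on $[u_0,\infty)$. It follows that
\[
\Phi(\mu)=\int_0^\infty e^{\mu(u_0-u)}\Gamma(u)\,du
\]
is strictly increasing on $[0,\infty)$, and for $\mu>0$ it has the sign of $\rho(\mu)-r$. Taking $r=\rho(\mu_1)$ shows that $\rho(\mu)>\rho(\mu_1)$ for $\mu>\mu_1$. Since $\Phi(0)=(1/r-\tau)/2$, taking $r=1/\tau$ shows that $\rho>1/\tau$.

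For sharpness, take two-point laws for $U$ with mean $1$ and second moment $\tau$. As the lower atom tends to $0$, $p(\mu)\to\pi(\tau\mu)/\tau$ and $\rho\to1/\tau$. As it tends to $1$, $p(\mu)\to\pi(\mu)$ and $\rho\to1$. \qed

\subsection{Two inequalities}

\begin{lemma}
\label{l:shrink}
For all $\mu,\lambda,W>0$ and $\kappa\ge0$,
\[
\psi W\{p(\mu)-\pi(\lambda)\}-\kappa g<\psi(\mu-\lambda)\{We^{-\lambda}-\kappa(1-k)\}.
\]
\end{lemma}

\begin{proof}
Let $\delta=p(\mu)-\pi(\lambda)$. Then $g/\psi=\mu-\lambda-m(\lambda)\delta$, so the left side equals $\psi[\{W+\kappa m(\lambda)\}\delta-\kappa(\mu-\lambda)]$. By Jensen's inequality and concavity, $\delta<\pi(\mu)-\pi(\lambda)\le e^{-\lambda}(\mu-\lambda)$. Now use $m(\lambda)e^{-\lambda}=k$.
\end{proof}

\begin{lemma}
\label{l:rad}
Let $0<\omega_1<\omega\le1$ and $\lambda,\lambda_1>0$. Put $q_1=\omega_1\pi(\lambda_1)$, $h_1=(q_1-Q)/(1-Q)$ and $G_1=q_1\{m(\lambda_1)-m(\lambda)\}+kh_1$. With $u=\log(\lambda/\lambda_1)$ and $v=\log(\omega/\omega_1)$, we have $uG_1+vh_1\le0$.
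\end{lemma}

\begin{proof}
Since $m$ is increasing,
\[
uG_1+vh_1=-|u|\,q_1|m(\lambda_1)-m(\lambda)|+(v+ku)h_1,
\]
so we may assume that $(v+ku)h_1>0$. The function $\log\pi(e^\eta)$ is concave with derivative $k$, whence $\log(Q/q_1)\ge v+ku$. Thus $v+ku>0$ would imply $h_1<0$. Both factors must therefore be negative, so $u<0$ and $0<v<k|u|<|u|$. It follows that
\[
\frac Q{q_1}=e^v\frac{\pi(\lambda)}{\pi(\lambda_1)}<\frac{\lambda_1\pi(\lambda)}{\lambda\pi(\lambda_1)}=\frac{m(\lambda_1)}{m(\lambda)}.
\]
Using $1-Q\ge e^{-\lambda}$ and $ke^\lambda=m(\lambda)$, we obtain
\[
(v+ku)h_1\le k|u|\,e^\lambda q_1\left\{\frac{m(\lambda_1)}{m(\lambda)}-1\right\}=|u|\,q_1\{m(\lambda_1)-m(\lambda)\}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:down}}

By Proposition~\ref{p:const}, we may assume that $s=\theta'x$ is not constant.

\medskip\noindent\emph{Step 1: reduction to $\eta=a+bs$.} We show that the limiting fitted predictor is an affine function of $s$. This is automatic if $d=1$.

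For conditional likelihood we use the convexity argument of Li and Duan (1989). If $E(x\mid s)$ is affine in $s$, then so is $E(\eta\mid s)$, which therefore belongs to the working model. Since $q$ and $\ell$ depend only on $s$, Jensen's inequality shows that replacing $\eta$ by $E(\eta\mid s)$ does not increase the conditional criterion. By uniqueness, $\eta=E(\eta\mid s)$.

The full criterion is not convex. For normal covariates we use instead Stein's identity ${\rm cov}\{X,f(X)\}={\rm var}(X)E\{\nabla f(X)\}$ (Stein, 1981), in the spirit of Brillinger (1983). It applies to $G=G(s,\eta)$, which is smooth and, together with its derivatives, grows at most exponentially. From $E(xG)=0$ we get
\begin{equation}
\theta_*E(\partial_sG)+\beta_*E(\partial_\eta G)=0,
\label{stein}
\end{equation}
where $\theta_*\ne0$ and $\beta_*$ are the slope vectors. Let $\dot q=dq/ds=\psi\mu p'(\mu)$. Concavity of $p$ gives $\dot q\le q$, and (\ref{G}) gives
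\[
\partial_sG-G=\frac{\lambda\{(1-\omega)(q-\dot q)+\omega-Q\}}{1-Q}>0.
\]
Hence $E(\partial_sG)>E(G)=0$. By (\ref{stein}), $E(\partial_\eta G)\ne0$ and $\beta_*$ is a multiple of $\theta_*$.

From now on $\eta=a+bs$, and all quantities are regarded as functions of $s$ on the whole real line.

\medskip\noindent\emph{Step 2: the estimators $\tilde\psi$ and $\widehat\psi_c$.} Here $E(g)=E(sg)=0$, and $g$ has the sign of
\[
\log\ell-\eta=(1-b)s-\log\rho-a .
\]
By Proposition~\ref{p:const}, this difference is strictly increasing if $b\le0$ and strictly decreasing if $b\ge1$. In either case, either $g$ has a fixed sign, or $g$ has a single zero $s_1$ and $(s-s_1)g$ has a fixed sign for $s\ne s_1$. Both contradict the score equations, so $0<b<1$. With $\mu_0=\exp\{a/(1-b)\}$ we have $\lambda=\mu^b\mu_0^{1-b}$, and so
\begin{equation}
\lambda\ \text{ lies between }\ \mu\ \text{ and }\ \mu_0\quad\text{for every } s.
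\label{between}
\end{equation}

Let $W(\lambda)>0$ be such that $W(\lambda)e^{-\lambda}$ is decreasing. Then $W(\lambda)e^{-\lambda}/\{1-k(\lambda)\}$ is decreasing; let $\kappa$ be its value at $\mu_0$. By (\ref{between}), the right side in Lemma~\ref{l:shrink} is non-positive for every $s$. Taking expectations,
\[
E[W(\lambda)\{p(\mu)-\pi(\lambda)\}]<0 .
\]
The choice $W=1/\pi(\lambda)$ has $We^{-\lambda}=1/(e^\lambda-1)$ and gives $\pHT<\psi$. The choice $W=1/\{1-\psi\pi(\lambda)\}$ has $We^{-\lambda}=1/\{\psi+(1-\psi)e^\lambda\}$ and gives $E(h)<0$ at $\omega=\psi$. Since $h$ is decreasing in $\omega$, $\pCL<\psi$.

\medskip\noindent\emph{Step 3: maximum likelihood.} Let $(\omega,\beta)$ minimize the full criterion. Suppose first that $\omega=1$. Then $E\{x(\psi\mu-\lambda)\}=0$. As $\log(\psi\mu/\lambda)$ is linear in $x$, it follows that $E\{(\psi\mu-\lambda)\log(\psi\mu/\lambda)\}=0$, so $\lambda=\psi\mu$. Then $Q=\pi(\psi\mu)\ge\psi\pi(\mu)>q$. By monotone convergence, $E(h)<0$ for all $\omega$ close to one at this $\beta$. Lowering $\omega$ would therefore reduce the criterion, a contradiction.

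Suppose next that $\psi\le\omega<1$. Then $E(G)=E(sG)=E(h)=0$. For each $b$ we construct a linear combination of $G$, $sG$ and $h$ that has a fixed sign and vanishes for at most one value of $s$. Its expectation cannot be zero, which is the required contradiction.

\smallskip\noindent\emph{Case $0\le b\le1$.} Statement (\ref{between}) holds with $\mu_0$ as before if $b<1$. If $b=1$, it holds with $\mu_0=0$ when $a\le0$ and $\mu_0=\infty$ when $a>0$. Define the increasing function $J(u)=1+(1-\omega)(e^u-1-u)$, and put
\[
\kappa=1/J(\mu_0)\in[0,1],\qquad W=(1-\kappa k)/(1-Q)>0 .
\]
Since $\omega\ge\psi$, we have $q-Q\le\psi\{p(\mu)-\pi(\lambda)\}$. Lemma~\ref{l:shrink} and (\ref{between}) now give
\[
h-\kappa G=W(q-Q)-\kappa g<\psi(\mu-\lambda)\frac{1-\kappa J(\lambda)}{\omega+(1-\omega)e^\lambda}\le0 .
\]

\smallskip\noindent\emph{Case $b<0$.} As $s$ increases, $\ell$ increases from $0$ to $\infty$ and $\lambda$ decreases, so they cross at a single point $s_1$. Likewise $q$ increases from $0$ and $Q$ decreases to $0$, so they cross at a single point $s_2$. Thus $g$ has the sign of $s-s_1$ and $h$ has the sign of $s-s_2$. At $s_1$ we have $Q=\omega\pi(\ell)>\psi\rho\pi(\ell)=q$, so $s_1<s_2$. The function $(s-s_1)k$ is non-positive for $s\le s_1$ and strictly increasing for $s>s_1$. If $c$ is its value at $s_2$, then $(s-s_1)k-c$ has the sign of $s-s_2$. Hence
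\[
(s-s_1)G-ch=(s-s_1)g+\{(s-s_1)k-c\}h>0\quad\text{for every } s.
\]

\smallskip\noindent\emph{Case $b>1$.} Consider the continuous function
\[
\log\{\omega/(\psi\rho)\}-(1-\omega)\lambda\log(\rho\lambda/\mu).
\]
Its first term is positive and bounded. Since $\lambda/\mu$ increases from $0$ to $\infty$, the function is positive for very negative $s$ and tends to $-\infty$ as $s\to\infty$. Let $s_1$ be a zero, and let $r=\rho(e^{s_1})$.

Apply Lemma~\ref{l:rad} with $\omega_1=\psi r$ and $\lambda_1=\mu/r$. Then $v$ is a positive constant and $u$ is a strictly increasing affine function of $s$. As in (\ref{G}), $G_1=\psi\mu-\omega\lambda-(1-\omega)\lambda h_1$, so
\begin{equation}
uG+vh=(uG_1+vh_1)+\frac{(q-q_1)\{v-(1-\omega)\lambda u\}}{1-Q}.
\label{steep}
\end{equation}
By (\ref{sign}) and the monotonicity of $\rho$, $q-q_1$ has the sign of $s-s_1$. The product $\lambda u$ is non-positive where $u\le0$ and strictly increasing where $u>0$, and it equals $v/(1-\omega)>0$ at $s_1$. So the factor in braces has the sign of $s_1-s$. Therefore (\ref{steep}) is non-positive, and it is negative for $s\ne s_1$. \qed

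\subsection{Proof of Proposition~\ref{p:up}}

We describe a finite design by weights $w_j$ proportional to its probabilities, and write the criteria as weighted sums. All terms of these sums are non-negative. A subscript $j$ now denotes the value at point $j$, and $t_j=\eta_j-s_j$.

Fix $s_0$ and $K\ne0$. Let $s=x_1$, and consider the following design as $M\to\infty$:
\[
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
(x_1,x_2)&(s_0,-K)&(-M,1)&(M,0)&(2M,0)\\
w_j&1&e^{3M/2}&e^{-M/2}&e^{-M/2}
\end{array}
\]
The working model imposes just one constraint on the $t_j$, namely
\begin{equation}
t_0=-Kt_1+(2+3K-s_0/M)t_2+(s_0/M-1-2K)t_3 .
\label{con}
\end{equation}
By Proposition~\ref{p:const}, and since $p(\mu)\sim\mu$ as $\mu\to0$,
\[
w_1q_1\to\infty,\quad w_1q_1\ell_1\to0;\qquad
w_j\to0,\quad w_jq_j\ell_j\to\infty,\quad \ell_j/\mu_j\to1\quad(j=2,3).
\]

\medskip\noindent\emph{Limits of $\pHT$ and $\pCL$.} The choice $\lambda_j=\ell_j$ for $j=0,2,3$ keeps $t_1$ bounded, so by (\ref{BD}) its conditional criterion tends to zero. The same is then true at the minimizer, where (\ref{BD}) gives $\lambda_j/\ell_j\to1$ for $j=0,2,3$. By (\ref{con}), $t_1\to K^{-1}\log\rho_0$, and so
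\[
q_1/\pi(\lambda_1)\to\omega_K:=\psi\rho_0^{-1/K}.
\]
Point 1 has probability tending to one, and $q_j/\pi(\lambda_j)$ is bounded at the other points. Hence $\pHT\to\omega_K$. For fixed $\omega<1$,
\[
\sum_jw_jh_j=w_1q_1\{1-\omega/\omega_K+o(1)\}+O(1),
\]
and therefore $\pCL\to\min(1,\omega_K)$.

\medskip\noindent\emph{Limit of $\pML$.} For $\omega\in(0,1]$, let
\begin{equation}
\Delta(\omega)=B\{q_0,\omega\pi(\lambda)\}+q_0D(\ell_0,\lambda),\qquad \lambda=\mu_0(\omega/\psi)^K .
\label{Delta}
\end{equation}
This function is continuous and tends to infinity as $\omega\to0$. We claim that every cluster point of $\pML$ as $M\to\infty$ minimizes $\Delta$.

Given $\omega<1$, choose $\lambda_1$ so that $Q_1=q_1$, and take $\lambda_j=\ell_j$ for $j=2,3$. Then $t_1\to-\log(\omega/\psi)$ and $t_0\to K\log(\omega/\psi)$. Point 1 contributes $O(w_1q_1\ell_1)$ to the full criterion and points 2 and 3 contribute $O(w_j)$, so the criterion tends to $\Delta(\omega)$. The minimum of the criterion therefore has upper limit at most $\min\Delta$.

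In particular, each term is bounded at a minimizer. The term at point 0 keeps $\omega$ away from zero, since $Q_0\le\omega$. By (\ref{BD}), the other terms force $Q_1/q_1\to1$ and $\lambda_j/\ell_j\to1$ for $j=2,3$. Thus $t_1+\log(\omega/\psi)\to0$ and $t_2,t_3\to0$, and (\ref{con}) gives $t_0-K\log(\omega/\psi)\to0$. If $\omega\to\omega_\infty$ along a subsequence, the term at point 0 tends to $\Delta(\omega_\infty)$. Hence $\Delta(\omega_\infty)\le\min\Delta$, as claimed.

\medskip\noindent\emph{Part (a).} Take any $s_0$ and $K\ge1/\{(1-\psi)p(\mu_0)\}$. Then $\omega_K>\psi$. Also $-d\Delta/d\log\omega=h+KG$, evaluated at point 0. Let $\omega\le\psi$, so that $\lambda\le\mu_0<\ell_0$ and $g>0$. If $h\ge0$, then $G\ge g>0$. If $h<0$, then $\lambda>\pi(\lambda)>p(\mu_0)$, and (\ref{G}) gives $KG\ge K(1-\psi)\lambda|h|>|h|$. In both cases $h+KG>0$. So $\Delta$ has a negative derivative throughout $(0,\psi]$, and all of its minimizers exceed $\psi$. It remains to take $M$ large.

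\medskip\noindent\emph{Part (b).} We may assume that $\omega^*\ne\psi$. Let $U$ take the values $\mu_0^{-2}$ and $2-\mu_0^{-2}$ with equal probability, where $\mu_0>1$. Put $K=-\log\rho_0/\log(\omega^*/\psi)$, so that $\omega_K=\omega^*$. As $\mu_0\to\infty$, both $p(\mu_0)$ and $\rho_0$ tend to $1/2$, so $K$ has a finite non-zero limit. In (\ref{Delta}) we have $\lambda/\ell_0=(\omega/\omega^*)^K$. Hence $\Delta(\omega^*)=B\{q_0,\omega^*\pi(\ell_0)\}$ stays bounded, whereas
\[
\Delta(\omega)\ge\tfrac12q_0\ell_0\,\phi\{(\omega/\omega^*)^K\},\qquad q_0\ell_0\to\infty .
\]
So all minimizers of $\Delta$ tend to $\omega^*$. Take $\mu_0$ large, and then $M$ large.

For $d>2$, add $d-2$ points with $x_1=x_2=0$, each with its own indicator covariate and weight $1/M$. Their fitted intensities are unconstrained. With $\lambda=\ell$ they contribute nothing to the conditional criterion and $o(1)$ to the other sums above, so the arguments are unchanged.

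\medskip\noindent\emph{Part (c).} We first choose the distribution of $x_2$, working with the single covariate $s=x_2\in\{-2M,-M,M\}$. Let $\lambda=\mu\tau^{0.7-0.2s/M}$, so that $\lambda/\mu$ equals $\tau^{1.1}$, $\tau^{0.9}$ and $\tau^{0.5}$ at the three points. Put $R=m(\lambda)(qk-\dot q)$. As $\mu\to0$,
\[
p(\mu)=\mu-\tau\mu^2/2+o(\mu^2),\qquad \mu p'(\mu)=\mu-\tau\mu^2+o(\mu^2).
\]
So, as $M\to\infty$, both $g$ and $R$ equal $\psi\mu(\tau\mu-\lambda)/2+o(\mu^2)$ at the first two points. At the third, $g\sim\psi\mu(1-\tau^{0.5})$ and $R=o(\mu)$, because $k\to0$ and $\dot q=\psi E(U\mu e^{-U\mu})\to0$. For large $M$ the signs of $g$ are therefore $(-,+,-)$, and we may define weights by $w_jg_j=-2,3,-1$, respectively. These weights give $E(g)=E(sg)=0$, so $\lambda$ is the conditional likelihood limit. Also $\sum_jw_jR_j\to-2+3=1$. Fix $M$ so that $E(R)>0$.

Next let $\zeta=\pm1$ be a symmetric sign independent of $x_2$. Take $s=x_2+\delta\zeta$ and fit $\eta=a+bx_2+\gamma\zeta$. At $\delta=0$ the solution is the one just found, with $\gamma=0$. The Hessian of the conditional criterion is non-singular, so the solution is differentiable in $\delta$. Differentiating $E(\zeta g)=0$ at $\delta=0$ gives $E(\partial_sg)+\gamma'(0)E(\partial_\eta g)=0$. Since $\partial_sg+\partial_\eta g=g+R$ and $\partial_\eta g<0$,
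\[
\gamma'(0)-1=E(R)/E(-\partial_\eta g)>0 .
\]
Fix a small $\delta>0$ and put $x_1=\delta\zeta$. Then $s=x_1+x_2$, and the fitted coefficient $\gamma/\delta$ of $x_1$ exceeds one.

Finally, give $x_1$ a third value $-N$, with weight $e^{3N/2}$ relative to each of $\pm\delta$, keeping $x_1$ independent of $x_2$. By (\ref{BD}), the new points add $O(Ne^{-N/2})$ to the conditional criterion at the old minimizer. The added terms are non-negative, and the old criterion is strictly convex with a minimizer. Hence the new minimizer tends to the old one as $N\to\infty$. Its coefficient of $x_1$ therefore stays bounded away from one from above, so $q/\pi(\lambda)\to\infty$ at the new points, and $\pHT\to\infty$. For fixed $\omega<1$, the new points contribute a positive amount of order $e^{N/2}$ to $\sum_jw_jh_j$ and the old points contribute $O(1)$. Hence $\pCL\to1$. \qed

\subsection{Proof of Proposition~\ref{p:pres}}

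\emph{Part (a).} Now $q=\psi(x)p(\mu)$. Reweight the design by $\psi(x)/\bar\psi$. The minimizer $\beta_c$ and the ratio $\pHT/\bar\psi$ are then the same as $\beta_c$ and $\pHT/\psi$ for the reweighted design with a constant presence probability $\psi$. Proposition~\ref{p:down} applies.

For the other parts, let $x$ denote the scalar covariate, take $\psi(x)=1/(1+e^{2-2x})$, and put $\mu=\varepsilon\nu$ with $\nu=e^{\theta_1x}$ and $\varepsilon\to0$. Here $\ell=\mu$, and we abbreviate $\psi(x)$ to $\psi$.

\medskip\noindent\emph{Part (b).} Let $x$ be uniform on $\{0,1\}$, and put $\omega^\circ=E(\psi^2\nu^2)/E(\psi\nu^2)$. At $\theta_1=0$ we have $\omega^\circ>\bar\psi$, so we can fix $\theta_1<0$ with $\omega^\circ>\bar\psi$. For a given $\omega$, choose the two intensities so that $Q=q$. Then $\lambda/\mu\to\psi/\omega$. Since $m'(0)=1/2$, the full criterion multiplied by $2/\varepsilon^2$ tends to
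\[
E\{\psi\nu^2\phi(\psi/\omega)\},
\]
which is uniquely minimized at $\omega^\circ$. At a minimizer the full criterion is therefore $O(\varepsilon^2)$. By (\ref{BD}), $\lambda/\mu$ is then bounded away from $0$ and $\infty$, and $Q/q\to1$. So $\omega$ is bounded away from zero and $\lambda/\mu-\psi/\omega\to0$. The lower bound for $D$ in (\ref{BD}) shows that every cluster point of $\pML$ minimizes the displayed function. Hence $\pML\to\omega^\circ>\bar\psi$.

\medskip\noindent\emph{Part (c).} Let $x\in\{0,1,L\}$, $\theta_1=1/L$ and $f=2^x/5$. For $L\ge4$ the signs of $\psi\nu-f$ are $(-,+,-)$. Define weights by $w_j(\psi_j\nu_j-f_j)=1-L,\,L,\,-1$, respectively. Then $E(\psi\nu-f)=E\{x(\psi\nu-f)\}=0$. These are the score equations of a Poisson regression, so $f$ is their only log-linear solution. Moreover,
\[
\sum_jw_jf_j(2\psi_j\nu_j-f_j)=-2^L/5+O(L).
\]
Fix $L$ so that this is negative.

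Suppose that, along a sequence $\varepsilon\to0$, there are minimizers with $\omega$ bounded away from zero. Comparison with $(\omega,\lambda)=(1,\mu)$ shows that the minimum of the full criterion is $O(\varepsilon)$. By (\ref{BD}), $Q/q$ is bounded away from $0$ and $\infty$, and hence so is $F=\omega\lambda/\varepsilon$. By (\ref{G}), $G/\varepsilon=\psi\nu-F+O(\varepsilon)$, so the score equations give $F\to f$. Expanding $h-G=(1-k)h-g$ yields
\[
2\omega\varepsilon^{-2}(h-G)=F(2\psi\nu-F)-\omega\psi\nu^2+O(\varepsilon).
\]
The right side has negative expectation for small $\varepsilon$. But a minimizer over $\omega\in(0,1]$ has $E(h)\ge0$ and $E(G)=0$, a contradiction. Hence $\pML\to0$, while $\bar\psi$ does not depend on $\varepsilon$. \qed

\subsection{Proof of Proposition~\ref{p:bin}}

Redefine
\[
\pi(u)=1-(1+u)^{-T},\qquad m(u)=\frac{Tu}{(1+u)\pi(u)},\qquad k(u)=\frac{u\pi'(u)}{\pi(u)}\in(0,1).
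\]
The truncated mean $m$ increases strictly from $1$ to $T$. Let $p(\mu)=E\{\pi(U\mu)\}$, and define $\ell$ by $m(\ell)=E\{\pi(U\mu)m(U\mu)\}/p(\mu)$. Then $\ell/\mu$ lies between the bounds of $U$. The formulas for $B$, $D$ and $h$ and the first inequality in (\ref{BD}) remain valid, as do $g=q\{m(\ell)-m(\lambda)\}$ and $G=g+kh$.

As $\mu\to0$, we have $p(\mu)\sim\pi(\mu)\sim T\mu$, and $D(\ell,\lambda)=O(\mu)$ if $\log(\lambda/\mu)$ is bounded. Since $T\ge2$, as $\mu\to\infty$ we have
\begin{equation}
m(\mu)=T-T/\mu+O(\mu^{-2}),\qquad m(\ell)=T-T\alpha/\mu+O(\mu^{-2}).
\label{high}
\end{equation}
Hence $\ell/\mu\to1/\alpha$, and $\ell D(\ell,z\ell)\to T\phi(1/z)$ for fixed $z>0$. As $D$ is monotone on each side of $\lambda=\ell$, it follows that $\ell D(\ell,\lambda)\to0$ forces $\lambda/\ell\to1$.

\medskip\noindent\emph{Part (a).} Take $(s_1,s_2,s_3)=(-4M,M,2M)$ with weights $(e^{7M},e^M,e^{2M})$. The constraint is $t_1=6t_2-5t_3$. The choice $\lambda_j=\ell_j$ for $j=2,3$ makes the conditional criterion $O(e^{-M})$. For $j=2,3$, $w_jq_j/\ell_j$ is bounded away from zero, so the minimizer has $\lambda_j/\ell_j\to1$. Thus $t_2$, $t_3$ and hence $t_1$ tend to $-\log\alpha$, and $q_1/\pi(\lambda_1)\to\alpha\psi$. Point 1 has probability tending to one, so $\pHT\to\alpha\psi$. For fixed $\omega<1$,
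\[
\sum_jw_jh_j=w_1q_1\{1-\omega/(\alpha\psi)+o(1)\}+O(e^{2M}),
\]
where $w_1q_1$ is of order $e^{3M}$. Hence $\pCL\to\min(1,\alpha\psi)$.

\medskip\noindent\emph{Part (b).} Take the points $s_0$, $s_1=-M$ and $s_2=-2M$, with weights $1$, $e^{3M/2}$ and $e^{3M}$. The constraint is
\[
t_0=(2+s_0/M)t_1-(1+s_0/M)t_2 .
\]
For $j=1,2$ we have $w_jq_j\to\infty$ and $w_jq_j\mu_j\to0$. Let $\Delta$ be as in (\ref{Delta}), with $K=-1$. Given $\omega$, the choice $Q_j=q_j$ for $j=1,2$ makes the full criterion tend to $\Delta(\omega)$. Conversely, boundedness of the criterion keeps $\omega$ away from zero and forces $Q_j/q_j\to1$, so that $t_j+\log(\omega/\psi)\to0$ for $j=1,2$, and hence for $j=0$. As in the proof of Proposition~\ref{p:up}, every cluster point of $\pML$ minimizes $\Delta$.

At point 0,
\[
-\frac{d\Delta}{d\log\omega}=h-G=(1-k)h+q_0\{m(\lambda)-m(\ell_0)\}.
\]
Let $\omega\le\psi$. Then $\lambda\ge\mu_0$ and $Q\le\psi$, so $h\ge-\psi\{1-p(\mu_0)\}/(1-\psi)$, where $1-p(\mu_0)=O(\mu_0^{-T})$. By (\ref{high}), uniformly over $\omega\le\psi$,
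\[
h-G\ge\psi T(\alpha-1)/\mu_0-O(\mu_0^{-2}).
\]
Fix $s_0$ so large that the right side is positive. Then all minimizers of $\Delta$ exceed $\psi$, and so does $\pML$ for large $M$. \qed

\end{document}
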